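\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\DeclareMathOperator{\Homeop}{Homeo_+}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\COL}{COL}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\supp}{supp}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cQ}{\mathcal{Q}}

\title{Fuchsian Groups, Kleinian Groups, and Pairs of Invariant Laminations on the Circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

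\begin{document}
\maketitle

\begin{abstract}
Baik characterized Fuchsian groups by three invariant very-full laminations, and conjectured that two are enough when no nontrivial element has more than two fixed points. We prove the conjecture for finitely generated groups and disprove it in general. We also show that a finitely generated torsion-free group with two such laminations is isomorphic to a Kleinian group, provided that its nontrivial elements have finitely many fixed points. This proviso always holds for loose laminations.
\end{abstract}

\section{Introduction}

A subgroup $G$ of $\Homeop(S^1)$ is \emph{Fuchsian} if it is topologically conjugate to a discrete subgroup of $\PSL_2(\RR)$. A lamination of the circle is \emph{very-full} if its gaps are finite ideal polygons. A collection of $G$-invariant very-full laminations is \emph{pants-like} if no two of them share a leaf, and two of them share an endpoint only at the fixed point of a parabolic element of $G$. Here parabolic means having exactly one fixed point. A group with a pants-like collection of $n$ laminations is called pants-like $\COL_n$.

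Baik \cite{Baik} proved that a torsion-free discrete group is pants-like $\COL_3$ exactly when it is Fuchsian and its quotient is not the thrice-punctured sphere. Baik and Kim \cite{BK} extended this to groups which are not assumed to be discrete or torsion-free. With only two laminations there are other examples, namely the groups of fibered hyperbolic 3-manifolds. These contain pseudo-Anosov-like elements, which have four or more fixed points. Baik conjectured that such elements are the only obstruction: a torsion-free discrete pants-like $\COL_2$ group whose nontrivial elements have at most two fixed points should be Fuchsian \cite[Conjecture 8.4]{Baik}. Alonso, Baik and Samperton \cite{ABS} showed, for finitely generated groups with loose laminations, that such a group acts on $S^2$ as a convergence group. We prove the conjecture for all finitely generated groups.

\begin{mainthm}
Let $G$ be a finitely generated torsion-free subgroup of $\Homeop(S^1)$. The following are equivalent.
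\begin{itemize}
\item[(1)] $G$ is Fuchsian and $\HH^2/G$ is not the thrice-punctured sphere.
\item[(2)] $G$ admits a pants-like collection of two very-full laminations, and no nontrivial element of $G$ has more than two fixed points.
\end{itemize}
\end{mainthm}

Three laminations force the condition on fixed points \cite[Corollary 6.2]{Baik}. So for finitely generated groups, this is the only thing for which the third lamination is needed. One lamination is not enough (Remark \ref{rmk:one}). Finite generation cannot be dropped either, and the conjecture is false as originally stated.

\begin{thmA}
There is a discrete free subgroup of $\Homeop(S^1)$ of countably infinite rank which is not Fuchsian, although it preserves two loose very-full laminations with no common endpoint and its nontrivial elements have at most two fixed points.
\end{thmA}

For arbitrary groups we show that the third lamination need only have no leaf in common with the first two (Proposition \ref{prop:third}). On the way to the Main Theorem we also treat groups which do contain pseudo-Anosov-like elements.

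\begin{thmB}
Let $G$ be a pants-like $\COL_2$ group whose nontrivial elements have finitely many fixed points; this holds whenever one of the two laminations is loose. Then $G$ acts properly discontinuously on $\RR^3$ and contains no copy of $\ZZ^2$. If $G$ is finitely generated and torsion-free, then it is isomorphic to a discrete subgroup of $\PSL_2(\CC)$.
\end{thmB}

The hypothesis on fixed points is the standing assumption of \cite[Section 8]{Baik}. Theorem B proves the direction of \cite[Conjecture 8.8]{Baik} that was left open there, with hyperbolic 3-manifolds allowed to have infinite volume. That allowance is necessary (Remark \ref{rmk:promotion}).

The closest earlier result is due to Baik, Jung and Kim \cite{BJK}. They obtain a 3-orbifold from a \emph{veering pair}, whose laminations are loose and have interleaving gaps, and they prove that it is hyperbolic when the action is cofinite. We need neither looseness, nor interleaving, nor cofiniteness. On the other hand, they allow crown gaps and torsion, and our hyperbolicity statement does not. Other constructions of 3-manifolds from laminations or bifoliated planes are in \cite{BWZ,BFM,MT,CL}.

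In Section \ref{sec:stairs} we show that the convergence property can fail only along a finite staircase. Theorem B is proved in Section \ref{sec:kleinian}. The use there of pairs of points on a leaf follows \cite{BFM}, and the passage to a cocycle is in the spirit of Gromov's geodesic flow \cite{Gromov}. Section \ref{sec:count} adapts the index count of Gaboriau and Levitt \cite{GL} to laminations. The Main Theorem is proved in Section \ref{sec:main}, and Theorem A in Section \ref{sec:example}.

\section{Definitions and Set-up}\label{sec:setup}

We draw chords as straight segments in the closed unit disk $\overline\DD$, so that $\DD$ is the Klein model of $\HH^2$. The chord with endpoints $x,y$ is written $\{x,y\}$, and $(x,y)$ is the counterclockwise open arc from $x$ to $y$. Two distinct chords \emph{cross} if they meet in $\DD$.

A \emph{lamination} is a nonempty closed set of pairwise non-crossing chords, its \emph{leaves}. A \emph{gap} is the closure of a component of the complement of the leaves in $\DD$. A lamination is \emph{loose} if any two leaves with a common endpoint are sides of one gap. A \emph{rainbow} at $x\in S^1$ is a sequence of leaves whose endpoints tend to $x$ from opposite sides.

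\begin{thm}[{\cite[Lemma 5.1 and Theorem 5.3]{Baik}}]\label{thm:rainbow}
The endpoints of a very-full lamination are dense in $S^1$. A point has a rainbow if and only if it is not an endpoint.
\end{thm}

Leaves and gaps together are called \emph{pieces}. A \emph{direction} at a piece $A$ is a component of $S^1\setminus A$, considered together with $A$. Any other piece meets $S^1$ within the closure of exactly one direction at $A$, and is said to \emph{lie in} that direction. We say that $A$ is \emph{between} two pieces if it is one of them, or if they lie in different directions at $A$.

This makes the set of pieces into the usual dual tree. Any three pieces have a median. The median of three leaves, none of which is between the other two, is a gap. The \emph{hull} of a finite set, consisting of all pieces between two of its members, is combinatorially a finite tree. Note also that in a very-full lamination a Hausdorff limit of pairwise distinct pieces has empty interior, and so is a leaf or a point of $S^1$.

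The pants-like condition does not pass to subgroups, so we replace it by a weaker one which does.

\begin{defn}
Two very-full laminations $\Lambda_1,\Lambda_2$ form an \emph{admissible pair} if they have no common leaf and every common endpoint $\xi$ is a \emph{fan point}. This means that each $\Lambda_i$ has leaves $\{\xi,w\}$ with $w$ arbitrarily close to $\xi$ on either side.
\end{defn}

A pants-like pair is admissible, as one sees by iterating a leaf at $\xi$ under a parabolic element fixing $\xi$. In an admissible pair, an endpoint of one lamination either is a fan point or has a rainbow in the other. It follows that every open arc contains leaves of both laminations.

We consider two conditions on a group $G\le\Homeop(S^1)$.
\begin{itemize}
\item[(F)] Every nontrivial element has finitely many fixed points.
\item[(M)] Every nontrivial element has at most two fixed points.
\end{itemize}

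A sequence $(g_n)$ is \emph{collapsing} if there are $a,b\in S^1$ such that $g_n\to b$ locally uniformly on $S^1\setminus\{a\}$. We call $G$ a \emph{convergence group} if every sequence of distinct elements has a collapsing subsequence. We use the following classical results.

\begin{thm}[\cite{Tukia,Gabai,CJ}]\label{thm:cgt}
A subgroup of $\Homeop(S^1)$ is a convergence group if and only if it is Fuchsian.
\end{thm}

\begin{thm}[H\"older; see \cite{Ghys}]\label{thm:holder}
If a group $H$ acts freely on an open arc $I$ by homeomorphisms, then there are an injective homomorphism $\tau:H\to\RR$ and a monotone map $\psi:I\to\RR$ with $\psi(hx)=\psi(x)+\tau(h)$.
\end{thm}

\begin{thm}[Scott \cite{Scott}; Thurston and Perelman, see \cite{AFW}]\label{thm:core}
Let $M$ be an orientable 3-manifold covered by $\RR^3$, with $\pi_1M$ finitely generated and nontrivial. Then $M$ contains a compact irreducible 3-dimensional submanifold $M_0$ such that $\pi_1M_0\to\pi_1M$ is an isomorphism. If $\pi_1M$ contains no $\ZZ^2$, then the interior of $M_0$ has a complete hyperbolic metric.
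\end{thm}

\section{Staircases}\label{sec:stairs}

In this section and the next, $G\le\Homeop(S^1)$ preserves both members of an admissible pair $\Lambda_1,\Lambda_2$.

We say that $(g_n)$ \emph{converges to} $\Gamma\subset S^1\times S^1$ if the graphs of the $g_n$ converge to $\Gamma$ in the Hausdorff metric. Lifted to $\RR^2$, these graphs are 1-Lipschitz graphs over the diagonal. So every sequence has a convergent subsequence, and $\Gamma$ is a simple closed curve along which each coordinate goes once around $S^1$, weakly monotonically.

Write $\Gamma(x)$ and $\Gamma^{-1}(b)$ for the fibers of $\Gamma$. If $x_n\to x$, then $g_nx_n$ accumulates only in $\Gamma(x)$. If some fiber is the whole circle, then $\Gamma=(\{a\}\times S^1)\cup(S^1\times\{b\})$ and the sequence is collapsing. Otherwise each fiber is a point or a proper closed arc. By \emph{pushing forward} or \emph{pulling back} a leaf we mean taking a subsequential limit of its images under $g_n$ or $g_n^{-1}$. The result is a leaf of the same lamination or a point.

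\begin{lem}\label{lem:stairs}
Suppose that a non-collapsing sequence in $G$ converges to $\Gamma$, and that $\Gamma$ is not the graph of a homeomorphism. Then there are $\{i,j\}=\{1,2\}$ and points $x_k,b_k$ $(k\in\ZZ)$ such that
\[
\Gamma^{-1}(b_k)=[x_k,x_{k+1}],\quad \Gamma(x_k)=[b_{k-1},b_k],\quad \{x_k,x_{k+1}\}\in\Lambda_i,\quad \{b_{k-1},b_k\}\in\Lambda_j .
\]
Each $x_k$ has a rainbow in $\Lambda_j$, and each $b_k$ has a rainbow in $\Lambda_i$.
\end{lem}

\begin{proof}
Inverting the sequence if necessary, we have a fiber $\Gamma^{-1}(b)=[x,y]$ with $x\ne y$. Pass to a subsequence along which $g_n^{-1}b\to z\in[x,y]$. As $c$ tends to $b$ from the right or from the left, $\Gamma^{-1}(c)$ tends to $y$ or to $x$ respectively.

Suppose that $b$ is a fan point. Pulling back the leaves at $b$ shows that $\{z,y\}$ (if $z\ne y$) and $\{x,z\}$ (if $z\neq x$) belong to both laminations, which is impossible. So $b$ has a rainbow in some $\Lambda_i$. Pulling it back gives $\{x,y\}\in\Lambda_i$.

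We claim that $\Gamma(y)\ne\{b\}$. Assume otherwise. For $v$ slightly to the right of $y$, the fiber $\Gamma(v)$ is then slightly to the right of $b$ and does not contain $b$. If $y$ were a fan point, pushing forward a leaf $\{y,v\}\in\Lambda_i$ would make $b$ an endpoint of $\Lambda_i$. So $y$ has a rainbow in $\Lambda_j$, where $j\neq i$. Pushing it forward gives leaves $\{b,c\}\in\Lambda_j$ with $c$ tending to $b$ from the right. Pull these back, and note that $\Gamma^{-1}(c)$ is close to $y$ but does not contain $y$. If $z=y$ we obtain leaves of $\Lambda_j$ ending at $y$. If $z\ne y$ we obtain $\{z,y\}\in\Lambda_j$ in the limit. Both contradict the rainbow at $y$, and the claim follows.

Thus $\Gamma(y)=[b,b']$ with $b'\ne b$. By the second paragraph applied to $(g_n^{-1})$, the point $y$ is not a fan point. Hence it has a rainbow in $\Lambda_j$, and $\{b,b'\}\in\Lambda_j$. The same argument applies at $x$. Now iterate, alternating between $(g_n)$ and $(g_n^{-1})$.
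\end{proof}

Either the $x_k$ are pairwise distinct, and we put $N=\infty$, or they are periodic with least period $N\ge2$. In the second case the segments above make up all of $\Gamma$. We then call $\Gamma$ a \emph{staircase} with $N$ steps, with \emph{source} $\{x_k\}$ and \emph{target} $\{b_k\}$. It is \emph{positive} if $i=1$. Inverting the sequence exchanges source and target, and exchanges positive and non-positive staircases. Staircases are always understood to be limits of sequences in $G$.

\begin{lem}\label{lem:target}
If two staircases have at least three steps each and their targets meet, then their targets are equal.
\end{lem}

\begin{proof}
The point $b_k$ determines $j$, since it is an endpoint of $\Lambda_j$ and not of $\Lambda_i$. It suffices to show that $b_{k+1}$ is the first point after $b_k$ which is joined to $b_k$ by a leaf of $\Lambda_j$.

Suppose that $\{b_k,w\}\in\Lambda_j$ with $w\in(b_k,b_{k+1})$. Then $g_n^{-1}w\to x_{k+1}$, which is not an endpoint of $\Lambda_j$. Hence $g_n^{-1}b_k\to x_{k+1}$. For the same reason, the leaf $\{b_{k-1},b_k\}$ gives $g_n^{-1}b_{k-1}\to x_{k+1}$. So $x_{k+1}\in[x_{k-1},x_k]$, which is false when $N\ge3$.
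\end{proof}

\begin{prop}\label{prop:limits}
If $G$ satisfies {\rm(F)}, then every sequence of distinct elements of $G$ has a subsequence which is collapsing or converges to a staircase. In particular $G$ is discrete. If $G$ satisfies {\rm(M)}, the staircase has two steps.
\end{prop}

\begin{proof}
Suppose that $(g_n)$ converges to $\Gamma$ and is not collapsing. We may assume that it converges at each of the countably many vertices of gaps. Call a gap $A$ \emph{stable} if three of its vertices have distinct limits. The gaps $g_nA$ then overlap for large $n$, so they are eventually equal. Therefore $h_n=g_{n+1}^{-1}g_n\neq 1$ fixes the vertices of $A$ for all large $n$.

If $\Gamma$ is the graph of a homeomorphism, then all gaps are stable. Their vertices are dense, as one sees by taking medians of small leaves. Otherwise Lemma \ref{lem:stairs} applies. If $N\ge3$, take small leaves of $\Lambda_j$ around $x_{k-1}$, $x_k$ and $x_{k+1}$. Their median is a gap with a vertex in each of the three arcs between these points. The limits of these vertices are $b_{k-1}$, $b_k$ and a third point, so the gap is stable. Under (M) no gap is stable, and the last assertion follows.

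It remains to exclude, under (F), a homeomorphism and the case $N=\infty$. In both cases the stable gaps have infinitely many vertices in all. So for large $n$ the $h_n$ fix a common point $a$, and $|\Fix h_n|\to\infty$.

Let $h\ne1$ have $f\ge5$ fixed points, one of which is $a$. On each component of $S^1\setminus\Fix h$, the positive powers of $h$ tend to one end and the negative powers to the other. So the two sequences of powers converge to staircases with the same number $N\ge f/2>2$ of steps, and $a$ is in the target of one of them. By Lemma \ref{lem:target}, $N$ depends only on $a$. Hence $f$ is bounded, a contradiction.
\end{proof}

\begin{lem}\label{lem:loose}
If $\Lambda_1$ or $\Lambda_2$ is loose, then $G$ satisfies {\rm(F)}.
\end{lem}

\begin{proof}
Let $h\neq1$ have infinitely many fixed points. The limit of its powers contains a horizontal segment and meets the diagonal in an infinite set. So Lemma \ref{lem:stairs} applies with $N=\infty$. Each lamination then contains a chain of leaves $\{y_k,y_{k+1}\}$, $k\in\ZZ$, cutting off disjoint arcs. In a loose lamination two consecutive leaves of the chain are sides of a gap, which lies on the side away from these arcs. This gap is the same for all $k$, so it has infinitely many sides, a contradiction.
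\end{proof}

The source and target of a positive two-step staircase are leaves $l\in\Lambda_1$ and $m\in\Lambda_2$. The sequence sends the two components of $S^1\setminus l$ towards the two endpoints of $m$. The next statement is a version of the closing lemma.

\begin{lem}\label{lem:closing}
Suppose that $G$ satisfies {\rm(M)}, and that a staircase has source $l$ and target $m$. Then no translate of $m$ crosses $l$.
\end{lem}

\begin{proof}
Composing the sequence with an element of $G$, we may suppose that $m$ itself crosses $l$. Choose disjoint small closed arcs around the four endpoints. For large $n$, the element $g_n^2$ maps each of the two arcs at $m$ into its own interior, and $g_n^{-2}$ does the same at $l$. So $g_n^2$ is nontrivial and has at least four fixed points.
\end{proof}

\begin{prop}\label{prop:third}
Suppose that $G$ satisfies {\rm(M)} and preserves a very-full lamination $\Lambda_3$ having no leaf in common with $\Lambda_1$ or $\Lambda_2$. Then $G$ is Fuchsian.
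\end{prop}

\begin{proof}
Otherwise some sequence of distinct elements converges to a staircase with source $l\in\Lambda_1$ and target $m\in\Lambda_2$. If a leaf of $\Lambda_3$ crosses $l$, pushing it forward gives $m\in\Lambda_3$. If not, $l$ is a diagonal of a gap $A$ of $\Lambda_3$. The stabilizer of $A$ is finite by (M), so we may take the gaps $g_nA$ to be distinct. Any limit of them contains $m$, and again $m\in\Lambda_3$.
\end{proof}

\section{Pants-like $\COL_2$ Groups and 3-Manifolds}\label{sec:kleinian}

Throughout this section $G$ satisfies (F). We extend the action to the disk, and then to $\DD\times\RR$ by means of a cocycle which diverges along staircases.

Let $X\subset\DD$ be the closed set of points where a leaf of $\Lambda_1$ crosses a leaf of $\Lambda_2$, and put $\overline X=X\cup S^1$. For $p\in X$ let $l(p)\in\Lambda_1$ and $m(p)\in\Lambda_2$ be the leaves through $p$. Set $gp=gl(p)\cap gm(p)$. This makes $G$ act on $\overline X$ by homeomorphisms. Indeed, if $p_n\to\xi\in S^1$, then any limits of $l(p_n)$ and $m(p_n)$ meet only at $\xi$, because there is no common leaf. Their images therefore meet only at $g\xi$.

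We call a subset of $X$ or $X\times X$ \emph{bounded} if it is relatively compact there. Three observations will be used.
\begin{itemize}
\item[(a)] \emph{If $(g_n)$ is collapsing and $(p_n)$ is bounded in $X$, then $(g_np_n)$ is unbounded.} Let $p$ be an accumulation point of $(p_n)$. One of $l(p),m(p)$ does not end at the exceptional point, and the leaves near it are shrunk to a point.
\item[(b)] \emph{A nontrivial element fixing a fan point $\xi$ has no other fixed point.} Otherwise let $a$ be the next fixed point. Iterating leaves $\{\xi,w\}$ with $w\in(\xi,a)$ puts $\{\xi,a\}$ in both laminations.
\item[(c)] \emph{If $R$ is the closed sector between two chords issuing from a fan point $\xi$, then $\xi$ is isolated in $\overline X\cap R$.} Each $\Lambda_i$ has two leaves at $\xi$ which bound a larger sector. So a leaf meeting $R\cap\DD$ either ends at $\xi$ or has both ends in a fixed closed arc missing $\xi$. Two leaves ending at $\xi$ do not cross.
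\end{itemize}

\begin{lem}\label{lem:disk}
The action on $\overline X$ extends to an action on $\overline\DD$ which permutes the pieces of each lamination. There is a weakly continuous family of probability measures $\nu_p$ on $\overline X$, $p\in\overline\DD$, such that $\nu_p$ has barycenter $p$ and $\nu_{gp}=g_*\nu_p$. For $p$ in a compact subset of $\DD$, the supports of the $\nu_p$ lie in the union of a bounded subset of $X$ and a finite set of fan points.
\end{lem}

\begin{proof}
Call a \emph{cell} a point of $S^1$, or a nonempty intersection of a piece of $\Lambda_1$ with a piece of $\Lambda_2$. A cell is a point, a segment or a convex polygon. Its vertices are exactly its points in $\overline X$, and its sides are cells. So $G$ permutes the vertex sets of cells, preserving inclusion.

For $p$ in a cell of dimension at most one, let $\nu_p$ be the probability measure on its vertices with barycenter $p$. For the barycenter of the vertices of a polygonal cell, take the uniform measure on these vertices. Extend linearly along the segments joining this barycenter to the boundary. The resulting set $\mathcal N$ of measures is $G$-invariant, and the barycenter map $\mathcal N\to\overline\DD$ is a continuous bijection.

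We check that $\mathcal N$ is compact. It is enough to consider measures carried by pairwise distinct cells $\sigma_n$ which converge to a set $\sigma$. If $\sigma$ is a point, it lies in $\overline X$ and the measures converge to its Dirac mass. Otherwise we may assume that the $\sigma_n$ lie in pairwise distinct pieces of, say, $\Lambda_1$. Then $\sigma$ is a segment of a leaf of $\Lambda_1$. Its ends are in $\overline X$, and no leaf crosses its interior. So $\sigma$ is a cell, and any limit measure is carried by its two ends. Thus $\mathcal N\to\overline\DD$ is a homeomorphism, and we transport the action on $\mathcal N$ to $\overline\DD$.

For the last assertion, suppose that cells $\sigma_n$ contain points $p_n\to p\in\DD$ and vertices $v_n\to\xi\in S^1$ with $v_n\ne\xi$. No leaf separates $p$ from $\xi$, so $\xi$ has no rainbow and is a fan point. Choose two leaves of $\Lambda_1$ at $\xi$ with $p$ strictly between them. For large $n$ the cell $\sigma_n$ lies in the sector that they bound, contradicting (c). Finally, a vertex on $S^1$ of a cell meeting $\DD$ is a common endpoint, hence a fan point.
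\end{proof}

Say that two leaves of $\Lambda_2$ are \emph{tied} if they are equal, or if their endpoints all lie in the target of a single positive staircase. By Lemma \ref{lem:target}, each leaf is tied to only finitely many leaves. Let
\[
Y=\{(p,q)\in X\times X: l(p)=l(q)\}.
\]
Let $Z\subset Y$ consist of the pairs such that two leaves of $\Lambda_2$ which are not tied cross the open segment from $p$ to $q$. This set is open and $G$-invariant. Put $C=Y\setminus Z$.

\begin{lem}\label{lem:pairs}
\begin{itemize}
\item[(1)] The map $C\to X$, $(p,q)\mapsto p$, is proper.
\item[(2)] Suppose that $(g_n)$ converges to a positive staircase, and that $(p_n,q_n)\in Y$ and $g_np_n$ are bounded. Then $(g_np_n,g_nq_n)$ is bounded and accumulates only in $C$.
\item[(3)] $G$ acts properly discontinuously on $Z$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Suppose that $(p_n,q_n)\in C$, $p_n\to p\in X$ and $q_n\to\xi\in S^1$. Then $\xi$ is an endpoint of $l(p)$. If $\xi$ is a fan point, the $l(p_n)$ are eventually trapped in a sector at $\xi$, contradicting (c). Otherwise $\xi$ has a rainbow in $\Lambda_2$. Two of its leaves separate $p$ from $\xi$ and are not tied. They show that $(p_n,q_n)\in Z$ for large $n$, a contradiction.

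(2) We may assume that $p_n$, $q_n$ and $g_np_n$ converge, the last to $p'$. Let $Q$ be the target. No leaf of $\Lambda_2$ ends in the source, so $g_nm(p_n)$ and $g_nm(q_n)$ converge to chords or points with ends in $Q$. They cross the leaves $g_nl(p_n)$, whose limit $l(p')$ has no end in $Q$. So both limits are chords which cross $l(p')$. Hence $g_nq_n$ converges to some $q'\in X$, and $p',q'$ lie in the convex hull of $Q$. This hull is a leaf of $\Lambda_2$ or is bounded by such leaves. Any leaf of $\Lambda_2$ meeting it in $\DD$ therefore has both ends in $Q$, and $(p',q')\in C$.

(3) Suppose that $z_n\to z$ and $g_nz_n\to z'$ in $Z$, with the $g_n$ distinct. By (a) and Proposition \ref{prop:limits}, a subsequence of $(g_n)$ or of $(g_n^{-1})$ converges to a positive staircase. Then (2) puts $z'$ or $z$ in $C$, a contradiction.
\end{proof}

\begin{lem}\label{lem:cocycle}
There is a continuous function $c:G\times X\to\RR$ such that $c(hg,p)=c(h,gp)+c(g,p)$, with the following property. If $(g_n)$ converges to a positive staircase and both $p_n$ and $g_np_n$ are bounded, then $c(g_n,p_n)\to+\infty$.
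\end{lem}

\begin{proof}
Let $d$ be the hyperbolic distance. By Lemma \ref{lem:pairs}(1) there is a continuous $\rho:X\to\RR$ with $d(p,q)<\rho(p)$ on $C$. Define $\theta:Y\to[0,1]$ by
\[
\theta(p,q)=\min\{1,\max\{0,\,d(p,q)-\rho(p)\}\}.
\]
It vanishes near $C$. For each $g\in G$ and each compact $K\subset X$, the part of the support of $\theta-\theta\circ g$ lying over $K$ is a compact subset of $Z$.

A \emph{marker} consists of a leaf $m\in\Lambda_2$ and a continuous compactly supported $\varphi:X\to[0,1]$ such that $s(p)=(p,\,l(p)\cap m)$ is defined and lies in $Z$ for all $p\in\supp\varphi$. Its \emph{trace} is the compact set $s(\supp\varphi)$. It \emph{covers} $(p,q)$ if $\varphi(p)=1$ and $q$ lies on the closed segment from $p$ to $l(p)\cap m$.

Each $(p,q)\in Z$ has a neighborhood covered by one marker whose trace is arbitrarily close to $(p,q)$. Indeed, if $X\cap l(p)$ accumulates at $q$ from the side away from $p$, take $m$ to cross $l(p)$ slightly beyond $q$. Otherwise take $m=m(q)$. In both cases let $\varphi$ have small support and equal $1$ near $p$.

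By Lemma \ref{lem:pairs}(3) there is a proper continuous function $f:Z/G\to[0,\infty)$. For each integer $k\geq0$, cover $f^{-1}[k,k+1]$ by the images of finitely many such neighborhoods, with $f>k-1$ on the corresponding traces. Take all translates of the chosen markers. This gives an equivariant family $(m_\alpha,\varphi_\alpha)$ which covers $Z$, and each compact subset of $Z$ meets only finitely many of its traces. Put
\[
c(g,p)=\sum_\alpha\varphi_\alpha(p)\,\bigl[\theta(s_\alpha(p))-\theta(g\,s_\alpha(p))\bigr].
\]
The sum is locally finite in $p$, so $c$ is continuous. The cocycle identity follows by reindexing.

Let $(g_n)$ and $(p_n)$ be as in the statement. We may assume that $p_n\to p$ and that $g_np_n$ converges. For large $n$, no term of $c(g_n,p_n)$ is negative. Indeed, negative terms for infinitely many $n$ would give pairs $z_n=(p_n,q_n)$ with $\theta(z_n)<\theta(g_nz_n)$. These are bounded because $\theta(z_n)<1$, so Lemma \ref{lem:pairs}(2) gives $\theta(g_nz_n)=0$ eventually, a contradiction.

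The leaves $l(g_np_n)$ converge to a leaf of $\Lambda_1$, which has no end in the target. So $l(p)=\lim g_n^{-1}l(g_np_n)$ has its ends in the source, where $\Lambda_2$ has rainbows. Thus $X\cap l(p)$ is unbounded. Since $(p,q)\in Z$ for all distant $q\in X\cap l(p)$, there are infinitely many $\alpha$ with $\varphi_\alpha(p)=1$ and $\theta(s_\alpha(p))=1$. By Lemma \ref{lem:pairs}(2), each of the corresponding terms of $c(g_n,p_n)$ tends to $1$.
\end{proof}

\begin{thm}\label{thm:proper}
Let $G$ preserve an admissible pair and satisfy {\rm(F)}. Then the action of $G$ on $\DD$ lifts to a properly discontinuous orientation-preserving action on $\DD\times\RR$. Moreover $G$ contains no $\ZZ^2$.
\end{thm}

\begin{proof}
For $p\in\DD$ put $\bar c(g,p)=\int_X c(g,x)\,d\nu_p(x)$. By Lemma \ref{lem:disk} this is a continuous cocycle. So $g(p,t)=(gp,\,t+\bar c(g,p))$ defines an orientation-preserving action. Suppose that it is not properly discontinuous. Then there are distinct $g_n$ and points $p_n\to p\in\DD$ such that $g_np_n$ converges in $\DD$ and $\bar c(g_n,p_n)$ is bounded.

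Suppose first that $\nu_{p_n}(X)\to0$. Then $\nu_p$ is carried by finitely many fan points, and it charges at least two of them because $p\in\DD$. So does $\nu_{p_n}$ for large $n$. By Lemma \ref{lem:disk}, the images of these two points under the $g_n$ range over a finite set. Hence two of the $g_n$ agree at both points, contradicting (b).

So we may assume that $\nu_{p_n}(X)\ge\varepsilon>0$. The sets $K_n=X\cap\supp\nu_{p_n}$ and $g_nK_n$ are uniformly bounded. By (a) and Proposition \ref{prop:limits}, we may assume that $(g_n)$ converges to a staircase. If it is positive, then $c(g_n,\cdot)\to+\infty$ uniformly on $K_n$ by Lemma \ref{lem:cocycle}. If not, then $c(g_n,x)=-c(g_n^{-1},g_nx)\to-\infty$ uniformly on $K_n$. In either case $\bar c(g_n,p_n)$ is unbounded, a contradiction.

Now suppose that $H\le G$ is isomorphic to $\ZZ^2$. By Brouwer's theorem each element fixes a point of $S^1$ or preserves a piece of $\Lambda_1$, so it has a periodic point on $S^1$. Passing to finite index, we may assume that both generators of $H$ have fixed points. Commuting elements with finite nonempty fixed sets have the same fixed set, since each permutes the fixed set of the other and has no periodic points other than its fixed points. So all nontrivial elements of $H$ have the same fixed set, and $H$ acts freely on a complementary arc $I$.

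Take $\tau,\psi$ as in Theorem \ref{thm:holder}. The group $\tau(H)$ is dense, so $\psi$ is continuous and onto $\RR$. Choose distinct $h_n\in H$ with $\tau(h_n)\to0$. Then $\psi\circ h_n\to\psi$. So no subsequence of $(h_n)$ converges, off a finite set, to a map with finitely many values. This contradicts Proposition \ref{prop:limits}.
\end{proof}

\begin{proof}[Proof of Theorem B]
Lemma \ref{lem:loose} and Theorem \ref{thm:proper} give all but the last sentence. If $G$ is torsion-free, then it acts freely on $\DD\times\RR$, and $M=(\DD\times\RR)/G$ is an orientable 3-manifold. Apply Theorem \ref{thm:core}.
\end{proof}

\section{Counting Directions in Invariant Laminations}\label{sec:count}

In this section $G$ is a finitely generated free group, or the group of a closed orientable surface of genus at least two. It acts on $S^1$ preserving the orientation and a lamination $\mu$, which need not be very-full. We assume that the stabilizer of each direction is trivial or cyclic.

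Let $\cQ$ be a union of finitely many orbits of leaves of $\mu$. A direction is \emph{essential} if some leaf of $\cQ$ lies in it. A direction at a gap $V$ is \emph{branching} if it is essential and $V$ has at least three essential directions. The count below is that of \cite{GL} for $\RR$-trees. We give the proof because our tree has no invariant metric.

\begin{lem}\label{lem:count}
The branching directions with trivial stabilizer fall into finitely many orbits.
\end{lem}

\begin{proof}
Let $\cQ_0$ be a set of $q$ representatives of the orbits in $\cQ$. Let $d_1,\dots,d_k$ be branching directions with trivial stabilizer, in distinct orbits. For each of them choose three leaves of $\cQ$ which witness that it is branching.

\emph{The free case.} Let $S$ be a basis of $G$, with $|S|=r$. We show that $k\le6(r+q)$. Take a ball $B$ in $G$, of radius at least one, such that $B\cQ_0$ contains all the witnesses. Let $K$ be the hull of $B\cQ_0$. For $s\in S$, the set $K_s=K\cap s^{-1}K$ is nonempty and is again the hull of a finite set. For such a hull $L$ and a piece $A\in L$, let $v_L(A)$ be the number of directions at $A$ in which some piece of $L$ lies. As in any finite tree, $v_L(A)=2$ with finitely many exceptions, and
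\[
\sum_{A\in L}(v_L(A)-2)=-2 .
\]

Choose a finite set $F\subset K$ which contains $B\cQ_0$ and every $A$ with $v_K(A)\ne2$. We also require it to contain $A$ and $sA$ whenever $A\in K_s$ and $v_{K_s}(A)\ne2$. Let $\Delta$ be the graph with vertex set $F$ and an edge labeled $s$ from $A$ to $sA$ whenever both are in $F$.

Let $\Delta'$ be the following graph over $\Delta$. Its vertices over $A$ are the $v_K(A)$ directions at $A$ meeting $K$. Its edges over the edge $(A,s)$ join $d$ to $sd$, for each of the $v_{K_s}(A)$ directions $d$ at $A$ meeting $K_s$. Then
\[
\chi(\Delta')-2\chi(\Delta)=\sum_{A\in K}(v_K(A)-2)-\sum_{s\in S}\sum_{A\in K_s}(v_{K_s}(A)-2)=2r-2 .
\]
The labels immerse $\Delta'$ in the rose of $G$. So the fundamental group of each component of $\Delta'$ embeds in the stabilizer of a direction, and the component has Euler characteristic $0$ or $1$. For a component $E$ of $\Delta$, let $e(E)$ be the number of components of $\Delta'$ over $E$ which are trees. Put $\iota(E)=e(E)-2\chi(E)$. Then $\sum_E\iota(E)=2r-2$.

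If $E$ is not a tree, then $\iota(E)\ge e(E)$. If $E$ is a tree, then each component over it embeds in it. In that case $\iota(E)=e(E)-2$, and $e(E)\ge v_K(A)$ for every vertex $A$ of $E$. Consequently:
\begin{itemize}
\item $\iota(E)\ge-2$ for every $E$;
\item $\iota(E)\ge0$ unless $E$ meets $B\cQ_0$, since $v_K\ge2$ off $B\cQ_0$;
\item $\iota(E)\ge e(E)/3$ if $E$ has a vertex with $v_K\ge3$.
\end{itemize}
Since $B$ is connected in the Cayley graph, at most $q$ components meet $B\cQ_0$. The $d_i$ lie in distinct tree components of $\Delta'$, over vertices with $v_K\ge3$. Hence $k/3\le2r-2+2q$.

\emph{The surface case.} Choose an epimorphism $G\to\ZZ$ with kernel $G_0$, and an element $t$ mapping to $1$. The group $G_0$ is free, and $G$ is generated by $t$ together with a finite set $S\subset G_0$. There is a constant $a$, depending on the chosen witnesses, with the following property for every $n$. Put
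\[
G_n=\langle\, t^jSt^{-j}:-a\le j\le n+a\,\rangle\le G_0 \qquad (n\geq 1).
\]
Then the directions $t^jd_i$, for $0\le j\le n$, are branching with respect to the $G_n$-orbits of the leaves $t^j\cQ_0$, $-a\le j\le n+a$. These $k(n+1)$ directions lie in distinct $G_n$-orbits, because the $d_i$ have trivial stabilizers. By the free case, $k(n+1)\le6(|S|+q)(n+2a+1)$. Letting $n\to\infty$ gives $k\le6(|S|+q)$.
\end{proof}

\begin{cor}\label{cor:fan}
Let $u\in S^1$ have trivial stabilizer. There is no strictly monotone sequence $(y_k)$ in $S^1\setminus\{u\}$ such that, for every $k$, the chord $\{u,y_k\}$ is a leaf of $\mu$ and the closed arc of $S^1\setminus\{u\}$ between $y_k$ and $y_{k+1}$ contains the ends of a leaf $q_k\in\cQ$.
\end{cor}

\begin{proof}
Suppose that there is one, say increasing. The leaves $\{u,y_k\}$, $q_k$ and $\{u,y_{k+1}\}$ cut off disjoint open arcs. So their median is a gap $V_k$, and the three arcs are contained in distinct directions at $V_k$. The direction containing $(u,y_k)$ is of the form $(u,z_k)$ with $z_k\in[y_k,y_{k+1})$. For $k\ge2$ it is branching, as witnessed by $q_{k-1},q_k,q_{k+1}$.

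An element carrying $(u,z_k)$ to $(u,z_{k'})$ fixes $u$ and is therefore trivial. So these directions have trivial stabilizers and lie in distinct orbits, contradicting Lemma \ref{lem:count}.
\end{proof}

\section{Two Laminations Suffice for Finitely Generated Groups}\label{sec:main}

\begin{prop}\label{prop:free}
Suppose that $G$ preserves an admissible pair and satisfies {\rm(M)}. If $G$ is a finitely generated free group, or the group of a closed orientable surface of genus at least two, then $G$ is a convergence group.
\end{prop}

\begin{proof}
By (M) the stabilizer of an arc with two distinct ends acts freely on the arc. It is therefore abelian by Theorem \ref{thm:holder}, hence trivial or cyclic. So Section \ref{sec:count} applies to every $G$-invariant lamination.

Suppose that $G$ is not a convergence group. By Proposition \ref{prop:limits} there is a two-step staircase with target $m=\{b_0,b_1\}\in\Lambda_2$. Let $\lambda\subset\Lambda_1$ be the closure of the set of sources of \emph{all} staircases with target $m$. It is a $G$-invariant lamination, and by Lemma \ref{lem:closing} none of its leaves crosses $m$. So $m$ passes through the interior of a gap $W$ of $\lambda$. Since $b_0,b_1$ are not endpoints of $\Lambda_1$, every side of $W$ is disjoint from $m$ in $\overline\DD$. Let $H$ be the stabilizer of $W$.

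Fix a leaf $\ell\in\Lambda_1$ crossing $m$, taken from a rainbow at $b_0$. It also passes through the interior of $W$, and so is contained in $W$. If $(g_n)$ converges to a staircase with target $m$, then $g_n^{-1}\ell$ converges to its source. The same holds for any other leaf crossing $m$.

\medskip
\emph{Step 1. The endpoints of $\lambda$ have trivial stabilizers.}
Let $s=\{u,v\}\in\lambda$, and suppose that $h\ne1$ fixes $u$. We claim that every leaf of $\Lambda_1$ close enough to $s$ ends at $u$ or at $v$.

If $hv\ne v$, then such a leaf is trapped between $hs$ and $h^{-1}s$, so it ends at $u$. If $hv=v$, then a nearby leaf avoiding $u$ and $v$ has both ends in one component of $S^1\setminus s$, where $h$ has no fixed point. When the leaf is close enough to $s$, it crosses its own image under $h$. This proves the claim.

On the other hand, the rainbow at $b_0$ contains three leaves crossing $m$ with six distinct endpoints. They have translates, by one and the same element, arbitrarily close to any given source, and hence to $s$. This contradicts the claim.

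\medskip
\emph{Step 2. An auxiliary lamination.}
Define $\pi:S^1\to W\cap S^1$ by sending each direction $(u,v)$ at $W$ to its initial point $u$, and fixing all other points. This map is weakly monotone and commutes with $H$. So the nondegenerate chords $\{\pi(y),\pi(z)\}$, for $\{y,z\}\in\Lambda_2$, form an $H$-invariant family of pairwise non-crossing chords in $W$. Let $\mu$ be the closure of the union of $\lambda$ with all translates of this family. It is a $G$-invariant lamination. By Step 1, Corollary \ref{cor:fan} applies to $\mu$ at every endpoint of $\lambda$.

\medskip
\emph{Step 3. No sequence in $H$ converges to a staircase with target $m$.}
Suppose that $(h_n)$ does, with source $l$. Then $l=\lim h_n^{-1}\ell$ is contained in $W$ and belongs to $\lambda$. So it is a side of $W$, cutting off a direction $(u,v)$.

The closed arc $[u,v]$ avoids $b_0$ and $b_1$. Hence the arcs $h_n^{-1}[u,v]$ shrink to a point $x\in\{u,v\}$. Thus infinitely many sides of $W$, all translates of $l$, accumulate at $x$ from outside $[u,v]$.

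There is a rainbow of $\Lambda_2$ at $x$. Its leaves $\{z,y\}$ have $z\in(u,v)$, and $y$ tends to $x$ from outside. As points of $W\cap S^1$ accumulate at $x$ from that side, we have $\pi(y)\to x$ from outside and $\pi(y)\neq x$. Moreover $\{u,\pi(y)\}\in\mu$. From these points $\pi(y)$ we can select a strictly monotone sequence with a translate of $l$ between any two consecutive terms. This contradicts Corollary \ref{cor:fan}.

\medskip
\emph{Step 4. Conclusion.}
Let $(g_n)$ converge to a staircase with target $m$ and source $l$, and put $W_n=g_n^{-1}W$. If $W_n=W_{n_0}$ for infinitely many $n$, then the corresponding elements $g_ng_{n_0}^{-1}\in H$ contradict Step 3. So we may assume that the $W_n$ are distinct.

Choose $m'\in\Lambda_2$ crossing $l$, from a rainbow at an endpoint of $l$. For large $n$ it crosses $g_n^{-1}\ell$, and therefore meets the interior of $W_n$. After passing to a subsequence, it meets the $W_n$ in order. So $m'$ crosses two sides of $W_n$, and $W_{n-1}$ and $W_{n+1}$ lie in the directions that these cut off.

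Apply $g_n$. The leaf $g_nm'$ crosses two sides $t_n,t_n'$ of $W$, and a translate of $W$ lies beyond each of them. Taking for $\cQ$ the orbit of one side of $W$, we see that both directions are essential.

Now $g_nm'\to m$, and each side of $W$ is disjoint from $m$. So any given side occurs only finitely often among the $t_n,t_n'$. In particular $W$ has infinitely many essential directions, and they are all branching. The directions cut off by $t_n$ and $t_n'$ have lengths tending to zero and contain the two ends of $g_nm'$. After relabeling, $t_n\to b_0$ and $t_n'\to b_1$.

By Step 1 and Lemma \ref{lem:count} for $\lambda$, these directions fall into finitely many orbits. An element carrying one direction at $W$ to another lies in $H$. So along a subsequence $t_n=h_nt$, where $t$ is a fixed side and the $h_n\in H$ are distinct. Let $u$ be the initial point of the direction cut off by $t$.

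The sides $h_n^{-1}t_n'$ lie in finitely many orbits, and each is joined to $t$ by the leaf $h_n^{-1}g_nm'$ of $\Lambda_2$. So $\{u,y_n\}\in\mu$, where $y_n$ is the initial point of the direction cut off by $h_n^{-1}t_n'$. If there were infinitely many such sides, a strictly monotone subsequence of $(y_n)$ would have one of them between any two consecutive terms. Corollary \ref{cor:fan} forbids this. Hence, along a further subsequence, $t_n'=h_nt'$ for a fixed side $t'$.

We now have $h_nt\to b_0$ and $h_nt'\to b_1$. For any limit $\Gamma$ of $(h_n)$, both $\Gamma^{-1}(b_0)$ and $\Gamma^{-1}(b_1)$ contain more than one point. So no subsequence is collapsing. By Proposition \ref{prop:limits} some subsequence converges to a two-step staircase, whose target must be $\{b_0,b_1\}=m$. This contradicts Step 3.
\end{proof}

\begin{thm}\label{thm:fuchsian}
A finitely generated torsion-free group which preserves an admissible pair and satisfies {\rm(M)} is Fuchsian.
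\end{thm}

\begin{proof}
Suppose that $G$ is not a convergence group. Then there is a staircase, so $X\ne\emptyset$. Fix $p\in X$.

We first show that the orbit map $g\mapsto gp$ is proper. Suppose that $g_np\to p'\in X$ with the $g_n$ distinct. By observation (a) of Section \ref{sec:kleinian} and Proposition \ref{prop:limits}, we may assume that $(g_n)$ converges to a two-step staircase. By the symmetry between the laminations we may assume that it is positive. Its source is $\lim g_n^{-1}l(g_np)=l(p)$, and its target is $\lim g_nm(p)=m(p')$. But $g_nl(p)\to l(p')$, so $g_nl(p)$ crosses $m(p')$ for large $n$. This contradicts Lemma \ref{lem:closing}.

Let $M=(\DD\times\RR)/G$ be the manifold given by Theorem \ref{thm:proper}. It is not compact. Otherwise the points $(p,n)$, for $n=1,2,\dots$, could be moved into a fixed compact set, and infinitely many distinct elements would be needed. This would contradict the properness of the orbit map.

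Hence the core $M_0$ of Theorem \ref{thm:core} has nonempty boundary. Cut it along compressing disks until the boundary is incompressible. If only balls remain, then $G$ is free, and Proposition \ref{prop:free} gives a contradiction. Otherwise $G$ contains the group $\Sigma$ of a closed orientable surface of positive genus. The genus is at least two, since $G$ contains no $\ZZ^2$.

By Proposition \ref{prop:free} and Theorem \ref{thm:cgt}, after conjugating $G$ we may assume that $\Sigma$ is a cocompact subgroup of $\PSL_2(\RR)$. It then acts cocompactly on the closed set $X\subset\HH^2$. So each coset $\Sigma g$ contains an element moving $p$ into a fixed compact set. By properness, $\Sigma$ has finite index in $G$. Every sequence in $G$ then has a subsequence in one coset, so $G$ is a convergence group after all. Theorem \ref{thm:cgt} completes the proof.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
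Fuchsian groups satisfy (M), so (1) implies (2) by the main theorem of \cite{Baik}. If (2) holds, then $G$ is Fuchsian by Theorem \ref{thm:fuchsian}.

It remains to exclude the thrice-punctured sphere. That surface has exactly six complete simple geodesics. Three of them join distinct cusps, and three join a cusp to itself. An invariant very-full lamination projects to a family of these with simply connected complementary regions. Such a family connects the three cusps, so it contains at least two of the first three geodesics. Hence any two invariant very-full laminations share a leaf.
\end{proof}

\begin{cor}
A finitely generated torsion-free subgroup of $\Homeop(S^1)$ is Fuchsian without cusps if and only if it satisfies {\rm(M)} and preserves two very-full laminations with no common endpoint.
\end{cor}

\begin{proof}
The fixed point of a parabolic element is an endpoint of every invariant very-full lamination \cite[Corollary 5.4]{Baik}. Now apply the Main Theorem.
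\end{proof}

\section{An Infinitely Generated Counterexample}\label{sec:example}

Let $\Pi$ be the fundamental group of the mapping torus of an orientation-preserving pseudo-Anosov homeomorphism $\phi$ of a closed orientable surface. We recall some standard facts from \cite{CB,CT}.

The group $\Pi$ acts faithfully on the circle at infinity of the fiber, preserving the lifts $\Lambda_1,\Lambda_2$ of the two invariant laminations of $\phi$. These are loose and very-full. They have no common endpoint and no isolated leaf, and the orbit of each leaf is dense in its lamination.

The group $\Pi$ is also a cocompact Kleinian group, and there is a continuous equivariant surjection $e:S^1\to S^2$. Its fibers with more than one point are the vertex sets of the gaps and the endpoint pairs of those leaves which are not sides of gaps.

Lift a suitable power of $\phi$ at a nonsingular periodic point. This gives $h\in\Pi$ whose powers converge to a two-step staircase with source $P\in\Lambda_1$ and target $Q\in\Lambda_2$. The endpoint pairs of $P$ and $Q$ are fibers of $e$. On $S^2$ the element $h$ is loxodromic, with repelling point $e(P)$ and attracting point $e(Q)$.

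\begin{proof}[Proof of Theorem A]
Choose leaves $l\in\Lambda_1$ and $m\in\Lambda_2$ with ends in disjoint open arcs $U$ and $V$ respectively. Choose distinct translates $P_n=u_nP\ne l$ in $U$ which converge to $l$, and distinct translates $Q_n=v_nQ\ne m$ in $V$ which converge to $m$.

Each of the chords $P_n,Q_n$ is disjoint in $\overline\DD$ from the closure of the union of the others. So they have pairwise disjoint convex neighborhoods. Choose closed round disks $D_n^-$ and $D_n^+$ centered at $e(P_n)$ and $e(Q_n)$, so small that their preimages under $e$ lie in these neighborhoods. The disks are pairwise disjoint, and their preimages have pairwise disjoint convex hulls.

Put $g_n=v_nh^{k_n}u_n^{-1}$, with $k_n$ so large that the following two conditions hold.
\begin{itemize}
\item On $S^2$, the element $g_n$ maps the complement of the interior of $D_n^-$ into the interior of $D_n^+$.
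\item On $S^1$, its graph is within $1/n$ of a staircase with source $P_n$ and target $Q_n$.
\end{itemize}
By ping-pong, the $g_n$ freely generate a group $G$. It is discrete by Lemma \ref{lem:loose} and Proposition \ref{prop:limits}. A subsequence of $(g_n)$ converges to a staircase with source $l$ and target $m$. So $G$ is not a convergence group, and hence is not Fuchsian.

It remains to check (M). A nontrivial element of $G$ is conjugate to a cyclically reduced word $w$. Its attracting and repelling points $w^+,w^-\in S^2$ lie in two different disks of our family. The fixed points of $w$ on $S^1$ lie in the finite set $e^{-1}(w^+)\cup e^{-1}(w^-)$.

Suppose that $w$ has fixed points. In each component of $S^1\setminus\Fix w$, take a point outside this finite set. Its forward orbit converges to one end of the component, which lies in $e^{-1}(w^+)$. Its backward orbit converges to the other end, which lies in $e^{-1}(w^-)$. So the fixed points alternate between the two fibers. These fibers have disjoint convex hulls, and therefore $w$ has exactly two fixed points.
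\end{proof}

By Theorem \ref{thm:fuchsian}, every finitely generated subgroup of this group is Fuchsian. Non-Fuchsian groups satisfying (M) were first constructed, with no reference to laminations, by Kova\v{c}evi\'c \cite{Kov}.

\begin{rmk}\label{rmk:one}
\upshape One lamination does not suffice in the Main Theorem. Take a cocompact torsion-free Fuchsian group, with the countable very-full lamination obtained from a pants decomposition. Blow up the orbit of a point which has trivial stabilizer and is not an endpoint. The rainbow at that point now converges to the chord spanning the inserted interval. Add the orbit of this chord, and fill the half-disks which it cuts off equivariantly with ideal triangles. The new action preserves a very-full lamination and satisfies (M). It is a non-minimal action of a closed surface group, so it is not Fuchsian.
\end{rmk}

\begin{rmk}\label{rmk:promotion}
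\upshape The promotion conjecture of \cite{ABS} concerns finitely generated, torsion-free, freely indecomposable groups preserving two loose very-full laminations with no common endpoint. It predicts that such a group is virtually abelian, conjugate into $\PSL_2(\RR)$, or a closed hyperbolic 3-manifold group. This list is too short. Let $\Sigma\le\Pi$ be a quasi-Fuchsian closed surface subgroup \cite{KM}. It is discrete in $\Homeop(S^1)$, and it preserves the preimage under $e$ of its limit circle. So it does not act minimally on $S^1$, and cannot be conjugate into $\PSL_2(\RR)$. Theorem B gives the corrected conclusion, that all these groups are Kleinian.
\end{rmk}

\section{Future Directions}

The results of Section \ref{sec:stairs} and Theorem \ref{thm:proper} allow torsion. Theorem \ref{thm:fuchsian} extends at once to virtually torsion-free groups, since the convergence property passes to finite extensions. We have not removed the assumption on torsion altogether. The following question is what remains.

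\begin{ques}
Is every finitely generated group which preserves an admissible pair and satisfies {\rm(F)} virtually torsion-free?
\end{ques}

Theorem B identifies the group only up to isomorphism, and one would also like to identify the action.

\begin{ques}
In Theorem B, suppose that $G$ is finitely generated and torsion-free and that the laminations are loose. Is there an equivariant continuous map from $S^1$ to the sphere at infinity of some Kleinian realization of $G$?
\end{ques}

\end{document}
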